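\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\title[Koszul blocks for periplectic Lie superalgebras]{Koszul Blocks for Periplectic Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Koszul blocks in the BGG category $\OO$ of the periplectic Lie superalgebra $\mf p(n)$ for all $n$. This answers a question of Kinley. We show that a block is Koszul exactly when it is typical and its integral Weyl group is a product of copies of $\mf S_2$. We also give the corresponding classification for every parabolic category $\OO$, in particular for finite-dimensional modules. Moreover, each typical block is identified with the integral category $\OO$ of a direct sum of Lie superalgebras $\mf{gl}(m)\ltimes\Pi\C^m$.
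\end{abstract}

\maketitle

\let\thefootnote\relax\footnotetext{{\em Key words:} Periplectic Lie superalgebras, category $\OO$, Koszul algebras, projective functors, Soergel modules.}

\section{Introduction}

\subsection{} The Lie superalgebras $\mf p(n)$ give one of the two strange series in Kac's classification. Their enveloping algebras have no useful center \cite{Go}, and their module categories have no duality fixing the simple objects. Serganova \cite{Se} studied the typical highest weight modules. The blocks and the decomposition numbers for finite-dimensional modules were found in \cite{Co} and \cite{B+9}. Chen and Coulembier \cite{CC} classified the blocks of category $\OO$, and the parabolic categories were treated by Chen and Peng \cite{CP}. Much less is known about the homological structure of these blocks.

\subsection{} A theorem of Beilinson, Ginzburg and Soergel \cite{BGS} asserts that all blocks of category $\OO$ for a semisimple Lie algebra are Koszul. Brundan, Losev and Webster \cite{BLW} proved the same for the integral blocks of $\mf{gl}(m|n)$.

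For $\mf p(n)$ the answer depends on the block. Nehme \cite{Ne} showed that for each $n\geq2$ the category of finite-dimensional modules, and hence some block of $\OO$, is not Koszul. For $n=2$ there are three blocks up to equivalence. The generic one is Koszul \cite{CC} and the principal one is not \cite{ChC}. Recently Kinley \cite{Ki} computed a presentation of the third block and proved that it is Koszul. For general $n$ he noted that even the existence of a Koszul block is unknown, and he asked \cite[Question~1]{Ki}:
\begin{center}
{\em For $n>2$, which blocks of category $\OO$ for $\mf p(n)$ are Koszul?}
\end{center}

\subsection{} In this paper we answer this question, together with its analogue for all parabolic categories. We label the simple modules $L(\mu)$ by their $\rho$-shifted highest weights $\mu\in\C^n$. Two indices $i,j$ belong to the same {\em class} if $\mu_i-\mu_j\in\Z$. The block $\OO_\xi$ containing $L(\mu)$ is called {\em typical} if no difference $\mu_i-\mu_j$ is an odd integer. Both notions depend only on the block. A partition $\pi$ of $\{1,\dots,n\}$ into intervals gives a parabolic subcategory $\OO^\pi_\xi\subset\OO_\xi$. It is nonzero exactly when each class is a union of intervals of $\pi$, and it equals $\OO_\xi$ when the intervals are singletons.

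\begin{thm}\label{thm:main}
Suppose that $\OO^\pi_\xi\neq0$. Then $\OO_\xi^\pi$ is Koszul if and only if $\OO_\xi$ is typical and every class with more than two elements is a single interval of $\pi$.

In particular, $\OO_\xi$ is Koszul if and only if it is typical and every class has at most two elements.
\end{thm}

The main step is a description of all typical blocks (Theorem~\ref{thm:typical}). Using the theories of Bernstein--Gelfand \cite{BG} and Soergel \cite{So}, we encode such a block by a $2$-cocycle on a triangulated Weyl chamber, with values in a coinvariant algebra. We prove that this cocycle is invertible and then that it is a coboundary. Consequently $\mf p(n)$ may be replaced by a Lie superalgebra with abelian odd part, for which a Koszul complex is available. For atypical blocks we exhibit a relation between paths of lengths two and three. This obstruction is of the same kind as the non-rigid modules used in \cite{ChC,Ne}, and our contribution there is to produce it in every atypical block.

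\subsection{} Section~\ref{sec:prelim} fixes the notation and recalls the results that we quote. The structure of typical blocks is determined in Section~\ref{sec:typical}. Theorem~\ref{thm:main} is proved for typical blocks in Section~\ref{sec:koszul} and for atypical blocks in Section~\ref{sec:atypical}. Two technical lemmas are verified in the appendix.

\subsection{} The ground field is $\C$, and $\Z_+$ is the set of non-negative integers. The standard basis of $\C^n$ is $\varepsilon_1,\dots,\varepsilon_n$. We write $\one=(1,\dots,1)$ and $|u|=\sum_iu_i$. The symbol $\Pi$ denotes the change of parity, and $\Lambda$ always denotes an ordinary exterior algebra.

\section{The Lie superalgebra $\mf p(n)$ and its category $\OO$}\label{sec:prelim}

\subsection{Simple modules and blocks}
Let $V=\C^n$ and $\mf g=\mf p(n)=\mf g_{-1}\oplus\mf g_0\oplus\mf g_1$, where $\mf g_0=\mf{gl}(n)$ is even, and $\mf g_1\cong S^2V$ and $\mf g_{-1}\cong\Lambda^2V^*$ are odd. Let $\OO$ be the category of $U(\mf g)$-modules whose restriction to $\mf g_0$ lies in the BGG category. The identity matrix $z\in\mf g_0$ acts on $\mf g_{\pm1}$ by $\pm2$. The corresponding category of supermodules is therefore a sum of two copies of $\OO$, and we may ignore parities. The category $\OO$ has enough projectives, its objects have finite length, and its Hom spaces are finite-dimensional.

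Set $\rho=(n-1,\dots,1,0)$. Let $M_0(\mu)$ and $L_0(\mu)$ be the Verma and simple $\mf g_0$-modules of highest weight $\mu-\rho$. The simple objects of $\OO$ are the heads $L(\mu)$ of the Kac modules
\[
K(\mu)=\Ind_{\mf g_0+\mf g_1}^{\mf g}L_0(\mu)=\Lambda\mf g_{-1}\otimes L_0(\mu),\qquad \mu\in\C^n.
\]
Given $\mu$, let $W\subset\mf S_n$ be the group of permutations preserving each class, and let $\xi=W\mu+2\Z^n$. Let $\OO_\xi$ consist of the modules whose composition factors have their labels in $\xi$.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item {\rm(\cite[Section~3]{Se}, \cite[Section~5]{CC})} If $\mu_i-\mu_j\neq1$ for all $i,j$, then $K(\mu)$ is simple.
\item {\rm(\cite[Theorem~5.4]{CC})} The categories $\OO_\xi$ are the blocks of $\OO$.
\end{enumerate}
\end{prop}

The category $\OO_\xi^\pi$ consists of the modules in $\OO_\xi$ that are locally finite over the block-diagonal subalgebra of $\mf g_0$ given by $\pi$. It is the Serre subcategory generated by those $L(\nu)$, $\nu\in\xi$, for which $\nu_i-\nu_{i+1}$ is a positive integer whenever $i$ and $i+1$ lie in one interval of $\pi$.

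The next lemma is a familiar property of twisting functors, cf.\ \cite{CC}. A proof is included in Appendix~\ref{app:twist}.

\begin{lemma}\label{lem:twist}
Let $s=(i,i+1)$, where $i$ and $i+1$ lie in different classes. There is an equivalence $\OO_\xi\to\OO_{s\xi}$ sending $L(\nu)$ to $L(s\nu)$ for all $\nu\in\xi$.
\end{lemma}

Thus we are free to shuffle the classes, provided that the order within each class is kept.

\subsection{Koszul categories}
To a category $\mc E$ such as $\OO^\pi_\xi$ we attach the algebra $\mc A=\bigoplus\Hom(P,P')$, where $P$ and $P'$ run over the indecomposable projectives.

\begin{df}
We call $\mc E$ {\em tight} if $\mc A$ has a $\Z_+$-grading such that $\mc A_0$ is spanned by the identity maps and $\mc A$ is generated by $\mc A_0+\mc A_1$. We call $\mc E$ {\em Koszul} if this grading can be chosen so that all simple modules have linear projective resolutions.
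\end{df}

A Serre subcategory of a tight category is tight, since its algebra is a quotient of $\mc A$ by an ideal generated in degree zero. A tensor product of Koszul algebras is Koszul. If $\mc E$ is Koszul and $L,L'$ are simple, then
\begin{equation}\label{eq:ext2}
\Ext^2(L,L')\neq0\ \Longrightarrow\ \Ext^1(L,L'')\neq0\neq\Ext^1(L'',L')\ \text{ for some simple }L''.
\end{equation}

\subsection{Projective functors and Soergel modules}\label{sec:soergel}
Let $\OO_\xi$ be typical. Then $\xi=\mu^0+2\Z^n$ with $\mu^0$ constant on each class. If $n_1,\dots,n_r$ are the sizes of the classes, put
\[
\mf a=\mf a_0\oplus\mf a_1=\bigoplus_{c=1}^r\mf{gl}(n_c)\ltimes\Pi\C^{n_c},\qquad\mf a_{-1}=0.
\]
Here $\mf a_0\subset\mf{gl}(n)$ is spanned by the matrix units $E_{ij}$ with $i,j$ in one class, and $\mf a_1=V$ is odd and abelian. We label $\mf a_0$-modules as above, with $\rho$ equal to $(n_c-1,\dots,0)$ along each class. Let $\OO_\Z(\mf a)$ be the category of $U(\mf a)$-modules with weights in $\Z^n$ which lie in the BGG category of $\mf a_0$. Its simple objects are the $L_0(u)$, $u\in\Z^n$, with $\mf a_1$ acting by zero.

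We treat the following two cases together:
\[
\begin{array}{llll}
\text{(P)}&\mf s=\mf g,&\mc B=\OO_\xi,&[u]=\mu^0+2u;\\[2pt]
\text{(A)}&\mf s=\mf a,&\mc B=\OO_\Z(\mf a),&[u]=u.
\end{array}
\]
Call $v\in\Z^n$ {\em dominant} if it is weakly decreasing along each class. For such $v$, let $W_v\subset W$ be its stabilizer, and let $\mc C_v$ be the block of the BGG category of $\mf s_0$ with simple objects $L_0([wv])$, $w\in W$. Put $\mc C=\bigoplus_v\mc C_v$. The Verma module $M_v=M_0([v])$ is projective, and every simple object of $\mc C_v$ is a subquotient of it.

A {\em projective functor} on $\mc C_v$ is a direct summand of a functor of tensoring with a finite-dimensional weight module. We use the following results of Bernstein and Gelfand \cite{BG}; see also \cite[Chapter~10]{Hu}.
\begin{itemize}
\item[(BG1)] A projective functor is determined by its action on the Grothendieck group.
\item[(BG2)] If $\theta,\theta'$ are projective functors, then every map $\theta M_v\to\theta'M_v$ comes from a natural transformation. Every direct summand of $\theta M_v$ is isomorphic to $\theta''M_v$ for a projective functor $\theta''$.
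\end{itemize}
For dominant $v,v'$, let $T_v^{v'}:\mc C_v\to\mc C_{v'}$ be the translation out of the walls to $\mc C_{v+v'}$, followed by the translation onto the walls of $v'$. It is a projective functor, it is biadjoint to $T_{v'}^v$, and in the Grothendieck group
\begin{equation}\label{eq:transl}
T_v^{v'}M_0([wv])=\sum_{y\in W_v/(W_v\cap W_{v'})}M_0([wyv']).
\end{equation}

Let $C$ be the coinvariant algebra of $W$ acting on $\C[x_1,\dots,x_n]$. Write $C^v$ and $C^{vv'}$ for its subrings of invariants under $W_v$ and $W_v\cap W_{v'}$. Let $P_v\in\mc C_v$ be the projective cover of the antidominant simple module, and set $\VV=\Hom(P_v,-)$. Soergel \cite{So} proved the following.
\begin{itemize}
\item[(S1)] We have $\operatorname{End}(P_v)=C^v$, and $\VV:\mc C_v\to C^v\text{-mod}$ is fully faithful on projectives. The image of the projective cover of $L_0([u])$ depends only on $W$ and $u$. In particular it is the same in cases (P) and (A).
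\item[(S2)] We have $\VV\, T_v^{v'}\cong C^{vv'}\otimes_{C^v}\VV$.
\end{itemize}
Hence natural transformations between composites of translation functors are the same as homomorphisms of the corresponding bimodules, cf.\ \cite{Ba}. We also recall that $\VV N$ is one-dimensional for every nonzero submodule $N$ of a Verma module.

\section{The structure of typical blocks}\label{sec:typical}

In this section, we keep the notation of Section~\ref{sec:soergel} and prove the following theorem.

\begin{thm}\label{thm:typical}
For every typical block there is an equivalence $\OO_\xi\to\OO_\Z(\mf a)$ which sends $L(\mu^0+2u)$ to $L_0(u)$ for all $u\in\Z^n$.
\end{thm}

\subsection{A monad on $\mc C$}
For $M\in\mc B$ and $N\in\mc C$, set
\[
R(M)=M/\mf s_{-1}M,\qquad I(N)=\Ind_{\mf s_0+\mf s_{-1}}^{\mf s}(\Lambda^{\rm top}\mf s_{-1}\otimes N).
\]
By Proposition~\ref{prop:known}(1), the simple objects of $\mc B$ are free over $\Lambda\mf s_{-1}$, and hence so are all objects. Therefore $R:\mc B\to\mc C$ is exact and faithful, it sends the simple module with label $[u]$ to $L_0([u])$, and $\Lambda^{\rm top}\mf s_{-1}\otimes R(M)\cong M^{\mf s_{-1}}$. This gives $\Hom(I(N),M)=\Hom(N,R(M))$.

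The module $I(N)$ is free over $\Lambda\mf s_1$. So for $N\in\mc C_v$, every nonzero submodule of $I(N)$ meets the top $z$-eigenspace. When $N$ is simple, it follows that $I(N)$ is indecomposable. It then lies in $\mc B$, because it maps onto a simple object of $\mc B$. Thus $I:\mc C\to\mc B$ is an exact left adjoint of $R$, and the indecomposable projectives of $\mc B$ are the $I(P)$ with $P$ indecomposable projective in $\mc C$.

By Beck's theorem, $R$ identifies $\mc B$ with the category of modules over the monad $A=RI$. The submodule of $M$ generated by a subobject $N\subset R(M)$ corresponds to the image of the action map $AN\to R(M)$.

We write $v\preceq v'$ if $v'-v\in\{0,1\}^n$.

\begin{lemma}\label{lem:shape}
On $\mc C_v$ we have $A\cong\bigoplus_{v'}T_v^{v'}$, where $v'$ runs over the dominant elements with $v\preceq v'$. If $N\in\mc C_v$ and $E\subset I(N)$ is a nonzero submodule, then $R(E)$ has a nonzero component in $\mc C_{v+\one}$.
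\end{lemma}

\begin{proof}
Put $\theta=\Lambda\mf s_1\otimes\Lambda^{\rm top}\mf s_{-1}\otimes-$ and $\theta'=\mf s_{-1}\otimes\theta$, so that $A$ is the cokernel of the action map $\theta'\to\theta$. The functor $R$ has an exact right adjoint, namely coinduction from $\mf s_0+\mf s_{-1}$ followed by projection to $\mc B$. So $AM_v$ is projective, and $\theta M_v\to AM_v$ splits. By (BG2) there are a projective functor $\theta''$ and a map $\theta''\to\theta$ such that $\theta''M_v\to AM_v$ is bijective.

The map $\alpha:\theta'\oplus\theta''\to\theta$ is split surjective on $M_v$. Lift a splitting to a natural transformation $\beta$. Then $\alpha\beta$ is the identity on $M_v$, hence on all simple objects of $\mc C_v$, and so it is invertible. Therefore $\theta''\to A$ is surjective. Its kernel is an exact functor vanishing on $M_v$, so it is zero.

Thus $A$ is a projective functor. It multiplies characters by
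\[
\frac{\prod_{i\leq j}(1+e^{\varepsilon_i+\varepsilon_j})\prod_{i<j}e^{-\varepsilon_i-\varepsilon_j}}{\prod_{i<j}(1+e^{-\varepsilon_i-\varepsilon_j})}=\prod_i(1+e^{2\varepsilon_i})
\]
in case (P), and by $\prod_i(1+e^{\varepsilon_i})$ in case (A). Each $W_v$-orbit in $v+\{0,1\}^n$ contains exactly one dominant element. The first assertion now follows from \eqref{eq:transl} and (BG1).

For the second, $E$ meets the top $z$-eigenspace of $I(N)$, and this intersection injects into $R(E)$. The top $z$-eigenspace of $AN$ is $T_v^{v+\one}N$.
\end{proof}

\subsection{A cocycle on the Weyl chamber}
The hyperplanes $y_i\in\Z$ and $y_i-y_j\in\Z$ triangulate $\mathbb R^n$. The simplices are the sequences $\sigma=(v_0,\dots,v_k)$ of distinct lattice points with $v_i\preceq v_j$ for all $i<j$. The closed dominant chamber $Y$ of $W$ is the subcomplex formed by the simplices with dominant vertices.

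For a simplex $\sigma$ of $Y$, let $W_\sigma=\bigcap_iW_{v_i}$ and $C^\sigma=C^{W_\sigma}$. We name the faces of $\sigma$ by their indices. For instance, $C^{02}=C^{v_0v_2}$ and $T_{01}=T_{v_0}^{v_1}$. For a face $\sigma'$ of $\sigma$ there is the $C^{\sigma'}$-linear Demazure operator
\[
\partial:C^\sigma\to C^{\sigma'},\qquad\partial f=\sum_{w\in W_{\sigma'}/W_\sigma}w\Big(f\big/\prod(x_i-x_j)\Big),
\]
where the product is over the transpositions $(i,j)\in W_{\sigma'}\setminus W_\sigma$ with $i<j$. The next lemma is proved in Appendix~\ref{app:bimod}.

\begin{lemma}\label{lem:bimod}
\begin{enumerate}
\item The ring $C^\sigma$ is generated by the subrings $C^{v_i}$.
\item For a triangle of $Y$, every $(C^2,C^0)$-bimodule map $C^{12}\otimes_{C^1}C^{01}\to C^{02}$ has the form $f\otimes g\mapsto\partial(\zeta fg)$ for a unique $\zeta\in C^{012}$.
\item Suppose that such maps are given for the four faces of a $3$-simplex of $Y$. The two resulting maps $C^{23}\otimes C^{12}\otimes C^{01}\to C^{03}$ agree if and only if
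\begin{equation}\label{eq:cocycle}
\zeta_{012}\,\zeta_{023}=\zeta_{123}\,\zeta_{013}.
\end{equation}
\end{enumerate}
\end{lemma}

Fix isomorphisms as in Lemma~\ref{lem:shape} under which the unit of $A$ is the inclusion of $T_v^v=\operatorname{Id}$. The multiplication of $A$ vanishes on $T_{v'}^{v''}T_v^{v'}$ unless $v\preceq v''$. It is therefore given by maps $m:T_{12}T_{01}\to T_{02}$, one for each triangle of $Y$. By Lemma~\ref{lem:bimod}, these amount to elements $\zeta_{012}\in C^{012}$ satisfying \eqref{eq:cocycle}.

\begin{prop}\label{prop:unit}
In both cases {\rm(P)} and {\rm(A)}, all $\zeta_{012}$ are units.
\end{prop}

\begin{proof}
We first treat two kinds of triangles.

\smallskip
{\bf Claim 1}: If $v_2=v_0+\one$, then $\zeta_{012}$ is a unit.

Here $C^{012}=C^{01}$. If $\zeta_{012}$ is not a unit, choose $0\neq g\in C^{01}$ with $\zeta_{012}g=0$. Regard $g$ as an endomorphism of $T_{01}$, and let $N\neq0$ be its image on $T_{01}P_{v_0}$. Let $E\subset I(P_{v_0})$ be the submodule generated by $N$. The component of $R(E)$ in $\mc C_{v_2}$ is $m(T_{12}N)=0$. This contradicts Lemma~\ref{lem:shape}.

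\smallskip
{\bf Claim 2}: If $W_{012}=W_{02}$, then $\zeta_{012}$ is a unit.

Here $\partial$ is the identity. By Lemma~\ref{lem:bimod}(1), the image of $C^{12}\otimes C^{01}\to C^{02}$ is the ideal $\zeta_{012}C^{02}$. Since $\Hom(I(P_{v_j}),I(P_{v_i}))=C^{ij}$, the claim says that a composition map between three projective covers of simple modules with antidominant labels is surjective. This statement is unaffected by shuffling the classes, by Lemma~\ref{lem:twist} in case (P) and trivially in case (A).

Let $S$ be the support of $v_2-v_0$, and let $k$ be its size. After a shuffle we may assume that each class has as many elements among the last $k$ indices as it has in $S$. Put $H=\operatorname{diag}(n-k,\dots,1,0,\dots,0)\in\mf s_0$. The centralizer of $H$ in $\mf s$ is $\mf{gl}(1)^{n-k}\oplus\mf s'$, where $\mf s'$ is the analogue of $\mf s$ on the last $k$ indices. We mark the objects attached to $\mf s'$ with a prime. Let $\mf q$ be the sum of the non-negative eigenspaces of $\operatorname{ad}H$.

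Place the entries of $v_j$ indexed by $S$ in the last $k$ positions, class by class and keeping their order. This gives a triangle $(v_0',v_1',v_2')$ for $\mf s'$ with $v_2'=v_0'+\one$. The other entries do not depend on $j$. Place them in the first $n-k$ positions, class by class, where through our labelling they define a character of $\mf{gl}(1)^{n-k}$. With this character we obtain exact functors
\[
\widetilde G=\Ind_{\mf q}^{\mf s}:\mc B'\to\mc B,\qquad G=\Ind_{\mf q\cap\mf s_0}^{\mf s_0}:\mc C'\to\mc C.
\]
As $\mf s_1\subset\mf q$, the PBW theorem gives $R\widetilde G\cong GR'$. The functor $G$ takes Verma modules to Verma modules, and $\mc C'_{v_j'}$ is the only block that it maps to $\mc C_{v_j}$.

Take a Verma module $N\in\mc C'_{v_0'}$ and put $M=\widetilde GI'(N)$. The component of $R(M)$ in $\mc C_{v_j}$ is $N_j=GT'_{0j}N$, and $N_0,N_2$ are Verma modules. For $j=0,1$, let $M^j\subset M$ be the submodule generated by $N_j$. Let $E^j$ be its intersection with the top $H$-eigenspace $I'(N)$ of $M$. The root vectors of $\mf s_{-1}$ outside $\mf s'$ lower the eigenvalue of $H$. Hence $R'(E^j)$ is the top $H$-eigenspace of $R(M^j)$, and it contains $T'_{0j}N$.

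For $j=0$ this gives $E^0=I'(N)$ and $M^0=M$, so the action map $T_{01}N_0\to N_1$ is surjective. For $j=1$ it gives $E^1\neq0$. By Lemma~\ref{lem:shape} for $\mf s'$, the module $R(M^1)$ has a nonzero component in $\mc C_{v_2}$. That is, the action map $T_{12}N_1\to N_2$ is nonzero. By associativity of the action, the composite
\[
T_{12}T_{01}N_0\xrightarrow{\ m\ }T_{02}N_0\longrightarrow N_2
\]
is nonzero. It stays nonzero after applying $\VV$, because $N_2$ is a Verma module.

We have found a $C^2$-linear map $C^{02}\otimes_{C^0}\C\to\C$ which does not vanish on $\zeta_{012}C^{02}$. Since $C^0$ and $C^2$ generate the local ring $C^{02}$, such a map kills the maximal ideal. Claim 2 follows.

\smallskip
Call a simplex of $Y$ {\em good} if $\zeta$ is a unit on each of its triangles.

\smallskip
{\bf Claim 3}: Let $\sigma=(v_0,\dots,v_n)$ be a maximal simplex of $Y$. Suppose that its facet $\sigma'=\sigma\setminus v_j$ lies in a second maximal simplex of $Y$. Then $\sigma$ is good if and only if $\sigma'$ is good.

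We may assume $n\geq2$. Place the vertices of a simplex, in their order, at the corners of a convex polygon. By \eqref{eq:cocycle}, the product of the $\zeta$'s over a triangulation of this polygon does not depend on the triangulation. Every triangle occurs in some triangulation, so the simplex is good if and only if this product is a unit. The products for $\sigma$ and $\sigma'$ differ by the factor attached to $v_j$ and its two neighbours on the polygon.

For $j=0$ or $j=n$, this factor is a unit by Claim 1, since $v_n=v_0+\one$. Otherwise write $v_j=v_{j-1}+\varepsilon_p$ and $v_{j+1}=v_j+\varepsilon_q$. The second maximal simplex has the vertex $v_{j-1}+\varepsilon_q$. Distinct dominant elements are not $W$-conjugate, so no element of $W_{v_{j-1}}$ sends $p$ to $q$. Hence $W_{v_{j-1}}\cap W_{v_{j+1}}$ fixes $v_j$, and the factor is a unit by Claim 2. This proves Claim 3.

\smallskip
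A maximal simplex whose vertices have trivial stabilizers is good by Claim 2. Since $Y$ is convex, any two of its maximal simplices are joined by a chain in which consecutive members share a facet. By Claim 3 they are all good, and every triangle lies in one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Let $\mf m$ be the maximal ideal of $C$. By Proposition~\ref{prop:unit} we can write $\zeta=\gamma\exp(\eta)$, where $\gamma$ and $\eta$ are simplicial $2$-cocycles on $Y$ with $\gamma(\sigma)\in\C^\times$ and $\eta(\sigma)\in\mf m^{W_\sigma}$. As $Y$ is contractible, $\gamma$ is a coboundary.

Each simplex of $\mathbb R^n$ is $W$-conjugate to a unique simplex of $Y$, and $W$ preserves the order of the vertices. So $\eta(w\sigma)=w\eta(\sigma)$ extends $\eta$ to a $W$-equivariant $\mf m$-valued cocycle on $\mathbb R^n$. It is the coboundary of a $1$-cochain, which we may take to be equivariant by averaging. The value of this cochain on an edge $\sigma$ then lies in $\mf m^{W_\sigma}$.

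Altogether there are units $b_{01}\in C^{01}$, one for each edge of $Y$, with $\zeta_{012}=b_{01}b_{12}b_{02}^{-1}$. Rescale the identification of each summand of $A$ with $T_{01}$ by $b_{01}$. The multiplication becomes $f\otimes g\mapsto\partial(fg)$ on every triangle.

Now let $P\in\mc C_v$ and $P'\in\mc C_{v'}$ be indecomposable projectives. The space $\Hom(I(P'),I(P))=\Hom(P',AP)$ is zero unless $v\preceq v'$, and in that case it equals
\[
\Hom_{C^{v'}}(\VV P',\,C^{vv'}\otimes_{C^v}\VV P).
\]
Composition is induced by the maps $\partial(fg)$. By (S1), this description is the same in cases (P) and (A). So the two categories have isomorphic algebras, with matching labels $u$.
\end{proof}

\section{Koszulity of typical blocks}\label{sec:koszul}

In this section, we prove Theorem~\ref{thm:main} for typical blocks. Assume that $\OO_\xi^\pi\neq0$. By Theorem~\ref{thm:typical} we may work in case (A). The category $\OO_\xi^\pi$ then becomes the Serre subcategory $\mc B^\pi\subset\mc B$ generated by the $L_0(u)$ with $u$ strictly decreasing on each interval of $\pi$. Let $\mc C^\pi\subset\mc C$ be the parabolic category of $\mf a_0$ with the same simple objects. The functors $I$ and $R$ restrict to exact adjoint functors between $\mc C^\pi$ and $\mc B^\pi$.

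\begin{lemma}\label{lem:ext}
Let $L=L_0(u)$ and $L'=L_0(u')$ lie in $\mc B^\pi$, and put $k=|u'|-|u|$. Then $\Ext^j_{\mc B^\pi}(L,L')$ vanishes unless $0\leq k\leq j$, and in that case
\[
\Ext^j_{\mc B^\pi}(L,L')\cong\Ext^{j-k}_{\mc C^\pi}(S^kV\otimes L,L').
\]
\end{lemma}

\begin{proof}
The Koszul complex of $\Lambda V$ gives an exact sequence
\begin{equation}\label{eq:koszul}
\cdots\to I(S^2V\otimes L)\to I(V\otimes L)\to I(L)\to L\to0.
\end{equation}
By adjunction, $\Ext^*_{\mc B^\pi}(I(S^iV\otimes L),L')=\Ext^*_{\mc C^\pi}(S^iV\otimes L,L')$. Comparing eigenvalues of $z$, we see that this vanishes for $i\neq k$.
\end{proof}

\begin{prop}\label{prop:no}
Suppose that some class has at least three elements and contains at least two intervals of $\pi$. Then $\mc B^\pi$ is not Koszul.
\end{prop}

\begin{proof}
We construct $u\in\Z^n$ as follows. Put $0$ in the first interval of the given class, $1$ in its last interval, and $2$ in any other position of this class. Fill the remaining positions with distinct integers greater than $2$, and then sort each interval of $\pi$ in decreasing order. Thus $L_0(u)\in\mc C^\pi$, and both $0$ and $2$ precede $1$ in $u$.

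Let $v'$ be the dominant element of $Wu$; it has trivial stabilizer. Replacing its entry $1$ by $0$ and by $2$ gives dominant elements $v$ and $v''$, respectively. We have $W_v=\{1,s\}$ and $W_{v''}=\{1,t\}$, where $s\neq t$ are simple reflections of $W$ with $sts=tst$.

Translation onto a wall kills a simple module when the two entries being merged appear in decreasing order. It sends the other simple modules to pairwise non-isomorphic simple modules \cite[Chapter~7]{Hu}. Hence $L=T_{v'}^vL_0(u)$ is a simple object of $\mc C^\pi$, and
\begin{equation}\label{eq:kill}
T_{v'}^{v''}L_0(u)=0.
\end{equation}
By adjunction, $L_0(u)$ is the only simple quotient of $T_v^{v'}L$.

The wall-crossing functors $\theta_s=T_v^{v'}T_{v'}^v$ and $\theta_t=T_{v''}^{v'}T_{v'}^{v''}$ act on the Grothendieck group $\Z W$ of $\mc C_{v'}$ by right multiplication by $1+s$ and $1+t$. There they satisfy
\[
\theta_s\theta_t\theta_s+\theta_t=\theta_t\theta_s\theta_t+\theta_s.
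\]
Apply this to $L_0(u)$. By \eqref{eq:kill}, $\theta_s\theta_t\theta_sL_0(u)$ has the same class as $\theta_sL_0(u)=T_v^{v'}L\neq0$. Therefore $N=T_{v'}^{v''}T_v^{v'}L$ is nonzero. Let $L'$ be a simple quotient of $N$.

We have $v''-v=2\varepsilon_i$ for some $i$. Lemma~\ref{lem:shape}, for $A=\Lambda V\otimes-$, shows that the component of $V\otimes V\otimes L$ in $\mc C_{v''}$ is $N$, while that of $\Lambda^2V\otimes L$ is zero. So $N$ is a summand of $S^2V\otimes L$, and $\Ext^2_{\mc B^\pi}(L,L')\neq0$ by Lemma~\ref{lem:ext}.

Suppose that $L''$ is as in \eqref{eq:ext2}. By Lemma~\ref{lem:ext}, both extensions have $k=1$. So $L''$ is a quotient of $V\otimes L$, and $L'$ is a quotient of $V\otimes L''$. This forces $L''\in\mc C_{v'}$, and then $L''=L_0(u)$. Now $L'$ is a quotient of $T_{v'}^{v''}L_0(u)$, which contradicts \eqref{eq:kill}.
\end{proof}

\begin{prop}\label{prop:yes}
If every class with more than two elements is a single interval of $\pi$, then $\mc B^\pi$ is Koszul.
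\end{prop}

\begin{proof}
The indecomposable projectives of $\mc B^\pi$ are outer tensor products of those for the summands $\mf{gl}(n_c)\ltimes\Pi\C^{n_c}$. So the algebra of $\mc B^\pi$ is a tensor product, and we may assume that there is one class.

If $\pi$ has one interval, then $\mc C^\pi$ is semisimple. The algebra of $\mc B^\pi$ is $\bigoplus\Hom_{\mf a_0}(L',\Lambda^kV\otimes L)$, the sum being over $k$ and over simple $L,L'$. Grade it by $k$. Then \eqref{eq:koszul} is a linear projective resolution.

Otherwise $n=2$ and $\mc B^\pi=\mc B$. By Theorem~\ref{thm:typical}, $\mc B$ is equivalent to the block of $\mf p(2)$ with $\mu_1-\mu_2\in2\Z$. This is the block $\OO_{odd}$ of \cite{Ki}, and the main theorem of that paper states that it is Koszul.
\end{proof}

\section{Atypical blocks}\label{sec:atypical}

In this section, we show that atypical blocks fail a condition weaker than Koszulity.

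\begin{thm}\label{thm:atypical}
If $\OO_\xi$ is not typical and $\OO_\xi^\pi\neq0$, then $\OO_\xi^\pi$ is not tight.
\end{thm}

\subsection{Two modules over $\mf p(2)$}
In this subsection $n=2$. Let $\mc F$ be the category of finite-dimensional weight modules. We have $\mf g_{-1}=\C y$, where $y$ commutes with $\mf{sl}(2)$, and $\operatorname{ad}y:\mf g_1\to\mf{sl}(2)$ is bijective. Write $\langle d\rangle$ for the simple $\mf{sl}(2)$-module of dimension $d$, and call the $z$-eigenspaces of a module its {\em layers}. The module $L(b+1,b)$ is one-dimensional. For $d>1$, the module $L(b+d,b)=K(b+d,b)$ has two layers $\langle d\rangle$, and $y$ maps the upper one onto the lower one.

Fix $c\in\C$ and put
\begin{gather*}
E_1=L(c+3,c),\qquad E_2=L(c+5,c),\qquad E_3=L(c+5,c+2),\\
U_1=L(c+2,c+1),\qquad U_2=L(c+3,c+2).
\end{gather*}
For $j=1,2$, let $\Delta_j=\Ind_{\mf g_0+\mf g_{-1}}^{\mf g}(yE_j)$.

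\begin{lemma}\label{lem:rank2}
\begin{enumerate}
\item The module $\Delta_j$ is the projective cover of $E_j$ in $\mc F$.
\item The composition factors of $\Delta_1$ are $E_1,E_2,E_3,U_1,U_2$, each occurring once. Also $[\Delta_2:E_3]=1$.
\item The socle of $\Delta_1$ is $E_3$. Every submodule of $\Delta_1$ having the factor $U_2$ has the factor $U_1$.
\item The module $\Delta_j$ has a quotient of length two with factors $E_j$ and $E_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the non-trivial $\mf{sl}(2)$-isotypic components of a simple module, the operator $y$ is acyclic. The same then holds for all $E\in\mc F$. So the functor $\Hom(\Delta_j,E)=\Hom_{\mf g_0}(yE_j,\ker y|_E)$ is exact, and its values on simple modules give (1).

The layers $\Lambda^k\mf g_1\otimes yE_j$, for $k=0,1,2,3$, are
\[
\begin{array}{lcccc}
\Delta_1:&\langle3\rangle,&\langle5\rangle\oplus\langle3\rangle\oplus\langle1\rangle,&\langle5\rangle\oplus\langle3\rangle\oplus\langle1\rangle,&\langle3\rangle;\\[2pt]
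\Delta_2:&\langle5\rangle,&\langle7\rangle\oplus\langle5\rangle\oplus\langle3\rangle,&\langle7\rangle\oplus\langle5\rangle\oplus\langle3\rangle,&\langle5\rangle.
\end{array}
\]
This gives (2), with $U_k$ lying in layer $k$. Every nonzero submodule of $\Delta_j$ contains layer $3$, which determines the socle. Under $\mf g_1\cong\mf{sl}(2)$, the action of $y$ on $\Delta_1$ is the Chevalley--Eilenberg differential computing $H_*(\mf{sl}(2),\langle3\rangle)=0$. So $y$ maps the invariant in layer $2$ onto the invariant in layer $1$, and (3) follows.

For (4), divide $\Delta_1$ by the submodule generated by the $\langle1\rangle$ in layer $2$, and divide $\Delta_2$ by the submodule generated by the $\langle7\rangle$ in layer $1$. As an $\mf{sl}(2)$-module, $\Lambda(\mf g_1\oplus\mf g_{-1})$ involves only $\langle1\rangle$ and $\langle3\rangle$. Hence the first submodule contains no $\langle5\rangle$, and the second contains no $\langle3\rangle$. Both are therefore proper, and both contain the socle. The first has the factors $U_2,U_1,E_3$. The second has exactly two factors, the socle and the factor of type $\langle7\rangle$. The quotients are as required.
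\end{proof}

\subsection{Reduction to rank two}

\begin{proof}[Proof of Theorem~\ref{thm:atypical}]
By Lemma~\ref{lem:twist} we may assume that the classes are intervals, and that an odd difference occurs in the last class. Tightness passes to Serre subcategories, so we may take $\pi$ to be the partition into classes. The parabolic Verma modules of $\mf g_0$ for $\pi$ with labels in $\xi$ are then simple, because no root of the nilradical is integral.

Since $\xi$ is stable under $W$ and under $2\Z^n$, it contains a weight $\mu^{(1)}=(\chi,c+3,c)$, with $\chi\in\C^{n-2}$, which decreases along each class in steps of at least $10$, apart from the final step. Put $\mu^{(2)}=(\chi,c+5,c)$ and $\mu^{(3)}=(\chi,c+5,c+2)$. By Proposition~\ref{prop:known}(1), the modules $L_j=K(\mu^{(j)})$ are simple.

Let $H=\operatorname{diag}(n-2,\dots,1,0,0)$, and let $\mf q$ be the sum of the non-negative eigenspaces of $\operatorname{ad}H$. The zero eigenspace is $\mf{gl}(1)^{n-2}\oplus\mf p(2)$. Let $\mc D\subset\OO_\xi^\pi$ be the Serre subcategory of modules on which the eigenvalues of $H$ lie in $(\mu^{(1)}-\rho)(H)-\Z_+$. It suffices to prove that $\mc D$ is not tight.

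For $M\in\mc D$, let $J(M)$ be the subspace on which $\mf{gl}(1)^{n-2}$ acts by the restriction of $\mu^{(1)}-\rho$. It is killed by the nilradical of $\mf q$. We obtain an exact functor $J:\mc D\to\mc F$. It sends $L(\chi,a,b)$ to $L(a,b)$ and kills the other simple objects. Its left adjoint $G$ sends $E$ to the largest quotient of $\Ind_{\mf q}^{\mf g}E$ lying in $\mc D$. The unit $E\to JG(E)$ is always surjective. The module $G(E_j)$ is a highest weight module in $\OO^\pi_\xi$. It is therefore a quotient of $K(\mu^{(j)})$, so that
\begin{equation}\label{eq:GE}
G(E_j)=L_j\qquad(j=1,2,3).
\end{equation}
By Lemma~\ref{lem:rank2}(1) and adjunction, $P_j=G(\Delta_j)$ is the projective cover of $L_j$ in $\mc D$ for $j=1,2$.

\smallskip
{\bf Claim}: If $E$ is a quotient of $\Delta_j$, then $E\to JG(E)$ is bijective.

Put $\nu=\mu^{(j)}-(n+1,\dots,n+1,n-1,n-1)$ and $M=\Ind_{\mf g_0+\mf g_{-1}}^{\mf g}L_0(\nu)$. The weight $\nu$ is strictly decreasing along each class. Write $\mf g_1=\mf g_1'\oplus\mf g_1''$, where $\mf g_1'=\mf g_1\cap\mf p(2)$ and $\operatorname{ad}H$ is positive on $\mf g_1''$. The top $H$-eigenspace of $M$ is
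\[
\Lambda\mf g_1'\otimes\Lambda^{\rm top}\mf g_1''\otimes L_0(\nu)^{\rm top},
\]
where $L_0(\nu)^{\rm top}$ is the top $H$-eigenspace of $L_0(\nu)$. The line $\Lambda^{\rm top}\mf g_1''$ has weight $(n+1,\dots,n+1,n-2,n-2)$, and $y$ kills the lowest layer. So this eigenspace is isomorphic to $\Delta_j$, and $\mf{gl}(1)^{n-2}$ acts on it by the restriction of $\mu^{(1)}-\rho$.

In particular $L_j$ is a composition factor of $M$. Also $M$ is indecomposable, because each nonzero submodule contains $\Lambda^{\rm top}\mf g_1\otimes L_0(\nu)$. Hence $M\in\mc D$ and $J(M)\cong\Delta_j$. This isomorphism factors through the unit of $\Delta_j$, which proves the claim for $E=\Delta_j$. If $E=\Delta_j/E'$, then the image of $JG(E')$ in $JG(\Delta_j)=\Delta_j$ is $E'$, as the unit of $E'$ is surjective. The claim now follows from the right exactness of $JG$.

\smallskip
Let $P_3,Q_1,Q_2$ be the projective covers in $\mc D$ of the composition factors of $P_1$ that $J$ sends to $E_3,U_1,U_2$. By the Claim and Lemma~\ref{lem:rank2}(2), the spaces
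\[
\Hom(P_2,P_1),\qquad\Hom(P_3,P_2),\qquad\Hom(P_3,P_1)
\]
are one-dimensional. Let $E$ be the quotient of $\Delta_j$ in Lemma~\ref{lem:rank2}(4). By \eqref{eq:GE}, $G(E)$ has length at most two. By the Claim, it is a non-split extension of $L_j$ by $L_{j+1}$.

Now suppose that $\mc D$ is tight. As $\Ext^1(L_j,L_{j+1})\neq0$, the spaces $\Hom(P_2,P_1)$ and $\Hom(P_3,P_2)$ have degree one. Lemma~\ref{lem:rank2}(3) and projectivity provide nonzero composites
\[
P_3\to P_2\to P_1\qquad\text{and}\qquad P_3\to Q_1\to Q_2\to P_1.
\]
The first has degree two, whereas the second lies in degrees at least three. This is impossible, since $\Hom(P_3,P_1)$ is one-dimensional.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:no} and~\ref{prop:yes} and Theorem~\ref{thm:atypical}. We record what it gives for the two extreme choices of $\pi$.

\begin{cor}
\begin{enumerate}
\item For every $n$, the category $\OO$ of $\mf p(n)$ has Koszul blocks. For $n\geq3$, no block with integral weights is Koszul.
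\item Among the $n+1$ summands $\OO^\pi_\xi$ of the category of finite-dimensional weight modules with weights in $\Z^n$, exactly two are Koszul. They are the one in which all $\mu_i$ are even and the one in which all $\mu_i$ are odd.
\end{enumerate}
\end{cor}

\appendix
\section{}

\subsection{Proof of Lemma~\ref{lem:twist}}\label{app:twist}
We use Mathieu's twisted localization \cite{Ma}. Let $e,h,f$ be the $\mf{sl}(2)$-triple of the root $\alpha=\varepsilon_i-\varepsilon_{i+1}$, and put $x=\mu_i-\mu_{i+1}\notin\Z$. Let $\mc W_x$ be the category of weight $\mf g$-modules on which $e$ is locally nilpotent and the eigenvalues of $h$ lie in $x+\Z$. Over $\mf{sl}(2)$, each $M\in\mc W_x$ is a direct sum of simple Verma modules.

Since $\operatorname{ad}f$ is locally nilpotent, we can localize $U(\mf g)$ and $M$ at $f$. Twisting $M_f$ by conjugation with a complex power of $f$ gives a $\mf g$-module $f^xM_f$. A Verma summand with highest vector $v$ of $h$-weight $m$ contributes the basis vectors $f^kv$, $k\in x+\Z$, and
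\[
e\,f^kv=k(m-k+1)f^{k-1}v.
\]
Let $\Theta_xM\subset f^xM_f$ be the $\mf g$-submodule on which $e$ is locally nilpotent. It is spanned by the $f^kv$ with $k\in m+1+\Z_+$. Thus $\Theta_xM\in\mc W_{-x}$ and $(\Theta_xM)_f=f^xM_f$. It follows that $\Theta_x$ and $\Theta_{-x}$ are inverse equivalences.

Let $v$ be the highest weight vector of $L(\nu)$. Then $f^{m+1}v$ has weight $s\nu-\rho$ and is killed by $e$. For weight reasons it is also killed by $\mf g_1$ and by the other positive root vectors of $\mf g_0$. Hence the simple module $\Theta_xL(\nu)$ is $L(s\nu)$, and $\Theta_x$ restricts to the required equivalence. \qed

\subsection{Proof of Lemma~\ref{lem:bimod}}\label{app:bimod}
All rings and operators involved are tensor products over the classes. We write the argument for one class; in general one performs it in each class.

We use two standard facts on $C^\sigma$, which is the cohomology ring of a partial flag variety. First, attach to each $W_\sigma$-orbit $Z\subset\{1,\dots,n\}$ the monic polynomial $\prod_{i\in Z}(\tau-x_i)$. The coefficients of these polynomials generate $C^\sigma$, and the only relation is that the product of the polynomials is $\tau^n$. Second, the Demazure operator $\tr:C^\sigma\to C^W=\C$ gives a non-degenerate form $\tr(fg)$, and Demazure operators are transitive.

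\smallskip
(1) Consider an edge $(v_0,v_1)$. Among the indices at which $v_0$ has the value $a$, let $p_a$ be the polynomial of those that stay fixed and $q_a$ that of those that are raised. The coefficients of $p_aq_a$ lie in $C^0$, and those of $p_aq_{a-1}$ lie in $C^1$. We have $q_a=1$ for small $a$. Induction on $a$ and division by monic polynomials show that all $p_a$ and $q_a$ have coefficients in the ring generated by $C^0$ and $C^1$. For a general simplex $(v_0,\dots,v_k)$, each orbit polynomial is a $q_a$ of some edge $(v_{j-1},v_j)$ or a $p_a$ of the edge $(v_0,v_k)$.

\smallskip
(2) Let $D$ be the quotient of the ring $C^{02}\otimes C^{12}\otimes C^{01}$ obtained by identifying the two copies of each of $C^0$, $C^1$ and $C^2$. We first show that the multiplication map $D\to C^{012}$ is bijective. It is surjective by (1).

Denote the polynomials of fixed and of raised indices by $p_a,u_a$ for the edge $02$, by $t_a,r_a$ for the edge $12$, and by $s_a,q_a$ for the edge $01$. The identifications at the three vertices read
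\[
q_as_a=p_au_a,\qquad s_aq_{a-1}=r_at_a,\qquad t_ar_{a-1}=p_au_{a-1}
\]
in $D[\tau]$. Suppose that $u_{a-1}=q_{a-1}r_{a-1}$, as is the case for small $a$. Monic polynomials can be cancelled. So the third, second and first equations give in turn
\[
t_a=p_aq_{a-1},\qquad s_a=p_ar_a,\qquad u_a=q_ar_a.
\]
By induction these hold for all $a$. Thus $D$ is generated by the coefficients of $p_a,q_a,r_a$, and $\prod_ap_aq_ar_a=\tau^n$. This makes $D$ a quotient of $C^{012}$, and hence $D\cong C^{012}$.

Let $\varphi$ be a bimodule map as in (2). The linear form $h\otimes f\otimes g\mapsto\tr(h\,\varphi(f\otimes g))$ factors through $D$. It therefore equals $\tr(\zeta hfg)=\tr(h\,\partial(\zeta fg))$ for a unique $\zeta\in C^{012}$. Since $h\in C^{02}$ is arbitrary, $\varphi(f\otimes g)=\partial(\zeta fg)$.

\smallskip
(3) The transpositions in $W_{02}\setminus W_{012}$ are those which exchange two indices with the same value of $v_0$, one raised at the first step and the other at the second. The same description applies to $W_{023}\setminus W_{0123}$, and $W_{023}/W_{0123}=W_{02}/W_{012}$. So $\partial:C^{012}\to C^{02}$ is the restriction of the $C^{023}$-linear map $\partial:C^{0123}\to C^{023}$. In the same way, using the second and third steps, $\partial:C^{123}\to C^{13}$ is the restriction of $\partial:C^{0123}\to C^{013}$.

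By transitivity, the two maps in (3) send $h\otimes f\otimes g$ to the images of
\[
\zeta_{012}\zeta_{023}\,hfg\qquad\text{and}\qquad\zeta_{123}\zeta_{013}\,hfg
\]
under $\partial:C^{0123}\to C^{03}$. By (1), the products $hfg$ span $C^{0123}$. The assertion now follows from the non-degeneracy of the trace form. \qed

\end{document}
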